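\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\title{Symmetrization at high levels and optimal domains for fractional Moser-Trudinger type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a P\'olya-Szeg\H{o} principle for the norm $\|(-\Delta)^{\frac n4}u\|_{L^2(\R^n)}$ in every dimension $n\geq3$. Above a fixed multiple of its norm, any function vanishing outside a set of finite measure is majorized by a radial decreasing function of no larger norm, supported in the ball of the same measure. As an application, the ball is the only optimal domain for the critical Adams-Moser-Trudinger inequality, once finitely many terms are removed from the exponential series. It is also the only optimal domain for the concentration level of the full functional, and for the embedding into $L^q$ with $q$ large. No assumption is made on the sign of the functions or on the regularity of the domain.
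\end{abstract}

\section{Introduction to the problem}

Let $\Omega\subset\R^n$ be an open set with $0<|\Omega|<\infty$, and let $\Omega^*$ be the centered ball of the same measure. For $n=2$, Moser \cite{Moser}, sharpening a theorem of Trudinger \cite{Trudinger}, proved that
$$\sup_{u\in H^1_0(\Omega),\ \|\nabla u\|_{L^2}\leq1}\int_\Omega e^{4\pi u^2}dx\leq C|\Omega|.$$
His first step replaces $u$ by the symmetric decreasing rearrangement $u^*$ of $|u|$. This step gives more than the exponent $4\pi$: it shows that the disc is an optimal domain, and it reduces the best constant $C$ to a problem in one variable.

In dimension $n$ the corresponding norm and space are
$$\|u\|:=\|(-\Delta)^{\frac n4}u\|_{L^2(\R^n)},\quad H(\Omega):=\{u\in L^2(\R^n):\|u\|<\infty,\ u=0\text{ a.e. in }\R^n\setminus\Omega\}.$$
This space is denoted by $\tilde H^{\frac n2,2}(\Omega)$ in \cite{Hyder,LM}. We set $\gamma_n:=2^{n-1}\pi^{\frac n2}\Gamma(\frac n2)$ and $\alpha_0:=n\gamma_n$. Moser's inequality was extended to even dimensions by Adams and to all dimensions by Martinazzi.

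\medskip
\noindent\textbf{Theorem A (\cite{Adams,LM})} \emph{There is $C=C(n)$ such that $\int_\Omega e^{\alpha_0u^2}dx\leq C|\Omega|$ for every $u\in H(\Omega)$ with $\|u\|\leq1$.}
\medskip

The growth of the integrand cannot be increased at all, as Hyder showed in answer to a question of Martinazzi.

\medskip
\noindent\textbf{Theorem B (\cite{Hyder})} \emph{If $f\geq0$ is Borel measurable and $f(a)\to\infty$ as $a\to\infty$, then $\int_\Omega f(|u|)e^{\alpha_0u^2}dx$ is unbounded on the unit ball of $H(\Omega)$.}
\medskip

These theorems do not identify the best constant or the best domain. For $n=1,2$ one has $\|u^*\|\leq\|u\|$ (see \cite{LL}), but for $n\geq3$ the norm of $u^*$ can be infinite. Adams' substitute for symmetrization, O'Neil's lemma, loses the constant. The Fourier rearrangement of \cite{LS} loses the support. Moreover the Green function of $(-\Delta)^{\frac n2}$ on $\Omega$ need not be positive.

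We show that Moser's first step can be recovered for the large values of $u$, which are the ones responsible for Theorems A and B. From now on $n\geq3$, $B_r$ is the centered ball of radius $r$, and $B=B_1$. We write
$$M(F):=\sup\Big\{\frac1{|B|}\int_BF(|v|)dx:\ v\in H(B)\text{ radial},\ \|v\|\leq1\Big\}.$$
By Lemma \ref{polar} in the Appendix, this is an explicit problem in one variable. We also set
$$\Phi_k(a):=\sum_{j\geq k}\frac{a^j}{j!},\qquad \A(\Omega):=\inf_{x\in\R^n}\frac{|\Omega\setminus(x+\Omega^*)|}{|\Omega|}.$$

\begin{thm}\label{thm-adams}
There are $k_0$ and $c>0$, depending only on $n$, with the following property. Let $k\geq k_0$ and $F(a)=\Phi_k(\alpha_0a^2)$. Then for every open set $\Omega$ of finite measure
$$\sup_{u\in H(\Omega),\ \|u\|\leq1}\frac1{|\Omega|}\int_\Omega\Phi_k(\alpha_0u^2)dx\leq M(F)-c\,\A(\Omega)^2.$$
In particular $M(F)$ is the best constant over all domains, and up to null sets balls are the only optimal domains.
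\end{thm}

The symmetrization principle itself reads as follows.

\begin{thm}\label{thm-sym}
There are $\e,T>0$, depending only on $n$, such that for every $u\in H(\Omega)$ there is a nonnegative, radially nonincreasing $v\in H(\Omega^*)$ with $\|v\|\leq\|u\|$ and
\begin{equation}\label{major}
\int_{B_\varrho}u^*dx\leq\int_{B_\varrho}v\,dx\quad\text{whenever }|B_\varrho|\leq\e^n|\Omega|.
\end{equation}
Consequently $\int_\Omega F(|u|)dx\leq\int_{\Omega^*}F(v)dx$ for every convex $F\geq0$ which vanishes on $[0,T\|u\|]$.
\end{thm}

The integrand need not vanish at low levels. It is enough that its second derivative there be small compared with $M(F)$. Let $\mathcal R$ be the set of all functions $\pm v(\cdot-x_0)$ with $v\in L^2(\R^n)$ nonnegative and radially nonincreasing, and let $\dist$ denote the distance in $L^2(\R^n)$.

\begin{thm}\label{thm-F}
There are $T,L,c>0$, depending only on $n$, with the following property. Let $F\in C^2([0,\infty))$ be convex, with $F(0)=F'(0)=0$ and
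\begin{equation}\label{hyp}
L\max_{[0,T]}F''<M(F)<\infty.
\end{equation}
Then every $u\in H(\Omega)$ with $\|u\|\leq1$ satisfies
$$\int_\Omega F(|u|)dx\leq M(F)\left(|\Omega|-c\dist(u,\mathcal R)^2\right).$$
If $\int_\Omega F(|u|)dx=M(F)|\Omega|$, then $u\in\mathcal R$ and $\Omega$ is a ball up to a null set.
\end{thm}

To state the consequences, we recall the concentration level of Carleson and Chang \cite{CC}:
$$\mathcal C(\Omega):=\sup\Big\{\limsup_{i\to\infty}\frac1{|\Omega|}\int_\Omega(e^{\alpha_0u_i^2}-1)dx:\ u_i\rightharpoonup0\text{ in }H(\Omega),\ \|u_i\|\leq1\Big\}.$$

\begin{cor}\label{cor}
Among open sets of given measure, and up to null sets, balls are the only maximizers of each of the following quantities:
\begin{itemize}
\item[i)] the norm of the embedding $H(\Omega)\subset L^q(\Omega)$, for $q\geq q_0(n)$;
\item[ii)] $\sup_{\|u\|\leq1}\int_\Omega|u|^\beta e^{\alpha u^2}dx$, for $\beta\geq2$ and $\alpha<\alpha_0$ close enough to $\alpha_0$, depending only on $n$ and $\beta$;
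\item[iii)] $\mathcal C(\Omega)$. More precisely, $\mathcal C(\Omega)\leq\mathcal C(B)-c\,\A(\Omega)^2$.
\end{itemize}
\end{cor}

We do not prove Theorem \ref{thm-sym} with $T=0$. Thus the full exponential ($k=1$ in Theorem \ref{thm-adams}) and the first eigenvalue ($q=2$ in Corollary \ref{cor}) are not covered by our results.

Let us compare with earlier work. For even $n$ and smooth bounded $\Omega$, extremals in Theorem A exist \cite{LY,DM}. In the same setting Chen and Deng \cite{CD} proved that extremals on the ball are radial, and expressed $\mathcal C(\Omega)$ through the maximum of the Robin function. By their formula, $iii)$ extends the isoperimetric inequality for the conformal radius to higher order. The comparisons between different domains that we know of concern operators of order at most four. Rayleigh's conjecture for the clamped plate was proved for $n=2,3$ in \cite{Nad,AB}, and for higher $n$ in the recent preprints \cite{Sur,DSZ}. For nonlinear versions see \cite{BL,Ley}. Ashbaugh, Bucur, Laugesen and Leylekian \cite{ABLL} showed that the ball maximizes the compliance of a clamped plate, for the uniform load in all dimensions and for general loads in the plane. Our Proposition \ref{key} is a compliance inequality of this kind for the operator of order $n$, and for all loads whose support has small measure.

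The proof has two parts. For a radial load we sweep the load out of $\Omega$ along each ray separately, which gives an energy bound that is linear in $\chi_\Omega$. The use of rays is reminiscent of radial symmetrization \cite{Marcus}. We then pass to a general load, and absorb the errors in the deficit of this bound and the deficit of Riesz's rearrangement inequality. To estimate the latter we use an idea of Yan and Yao \cite{YY}.

\section{Balayage along rays and proof of Theorem \ref{thm-sym}}

We set $s:=\frac n2$. The constants $c,C>0$ depend only on $n$, while $C_r$ may also depend on a parameter $r$. We write $\|\cdot\|_q$ for the $L^q$ norm. We use the Poincar\'e inequality $\|u\|_2^2\leq C|\Omega|\|u\|^2$ and the compactness of $H(\Omega)\subset L^q(\Omega)$ for $q<\infty$ (see \cite[Appendix]{Hyder}). We also use the rearrangement inequalities of Hardy-Littlewood and Riesz \cite[Chapter 3]{LL}.

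Let $\T$ be the space of smooth functions on $\R^n$ with $|\nabla^j\phi|=O(|x|^{-1-j})$ at infinity for all $j\geq0$. Its completion $\dot H$ in the norm $\|\cdot\|$ consists of $BMO$ functions modulo constants, and we denote its scalar product by $(\cdot,\cdot)$. Let
$$K(x):=\frac1{\gamma_n}\log\frac1{|x|}=K^+(x)-K^-(x),\qquad E_k(\xi):=\iint k(x-y)\xi(x)\xi(y)dxdy.$$
The function $K$ is a fundamental solution of $(-\Delta)^{\frac n2}$. So if $\xi$ is bounded, compactly supported and has mean zero, then $K*\xi\in\dot H$ and $(K*\xi,\phi)=\int\xi\phi\,dx$ for all $\phi\in\dot H$.

We use the coordinates $x=e^{-t/2}\theta$, where $t\in\R$ and $\theta\in S^{n-1}$, and we let $d\theta$ be the uniform probability measure. Radial functions are regarded as functions of $t$, and $B$ corresponds to $t>0$. Let $\mathcal W$ be the space of smooth $w:\R\to\R$ such that $w'$ is a Schwartz function and $w(-\infty)=0$. It contains $\phi(\cdot,\theta)$ for every $\phi\in\T$. In any dimension $n\geq1$ we define on $\mathcal W$
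$$\widehat{\D_nw}(\tau):=c_n\frac{\Gamma(\frac n2+i\tau)}{\Gamma(1+i\tau)}\,\widehat{w'}(\tau),\qquad c_n^2:=2^{n-1}|S^{n-1}|,$$
and we set
$$\kappa_n(t):=(2\gamma_n)^{-\frac12}(1-e^{-t})^{\frac n2-1}\chi_{\{t>0\}}.$$
By Lemma \ref{polar},
\begin{equation}\label{rays}
\int_{S^{n-1}}\int_\R|\D_n\phi|^2dt\,d\theta\leq\|\phi\|^2,\quad\phi\in\T,
\end{equation}
with equality for radial $\phi$. By the same lemma, $h\mapsto\kappa_n*h$ is an isometry from $L^2(0,\infty)$ onto the radial functions of $H(B)$, with inverse $\D_n$. For $n\geq3$ the kernel $\kappa_n$ is absolutely continuous and increases to $g_0:=\sqrt{s/\alpha_0}$. Hence the convex and weakly compact set
$$\mathcal V:=\{\kappa_n*h:\ h\in L^2(0,\infty),\ h\geq0,\ \|h\|_2\leq1\}\subset H(B)$$
consists of nonnegative, radially nonincreasing functions.

For a bounded radial $\rho\geq0$ vanishing outside $B$ we define
\begin{equation}\label{defg}
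\mu:=\tfrac12|S^{n-1}|e^{-st}\rho,\quad g(t):=\int_\R\kappa_n(t'-t)\mu(t')dt',\quad G\rho:=\kappa_n*(g\chi_{\{t>0\}}).
\end{equation}
Then $\|G\rho\|^2=\int_0^\infty g^2dt$. Moreover $(G\rho,\phi)=\int\rho\phi\,dx$ for $\phi\in H(B)$. For radial $\phi$ this is Fubini's theorem, and the general case follows by averaging over rotations.

All our theorems come from the next proposition.

\begin{prop}\label{key}
There are $\e,c>0$, depending only on $n$, with the following property. Let $f$ be bounded and compactly supported, with $\|f\|_1=1$ and $|\{f\neq0\}|\leq|B_\e|$. After translating $f$ and possibly changing its sign, we have
\begin{equation}\label{keyineq}
2\int(f+b)u\,dx-\|u\|^2\leq\|U\|^2-c\|u-U\|_2^2-c|\Sigma\setminus B|^2,\qquad U:=G(f^*+b),
\end{equation}
whenever $b$ is radial with $0\leq b\leq\e\chi_B$, $\Sigma$ is compact with $|\Sigma|<|B|$, and $u\in C_c^\infty(\R^n)$ is supported in $\Sigma$. Moreover $\|U\|\geq c$.
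\end{prop}

\begin{proof}
We shall choose a small $r$, then $R<r/4$ depending on $r$, and then $\e<R$ depending on both. Lemma \ref{load} (below) fixes the translation and the sign. It also provides a decomposition $f=f_1+f_2$ and numbers $m_2,V,\delta\geq0$ with $m_2+V\leq CR^2\delta$. Lemma \ref{potential} (below) provides $z\in\dot H$ and $D\geq0$, and gives $\|U\|\geq c$. The labels $i)$--$v)$ refer to that lemma.

\medskip\noindent\textbf{Step 1} We represent the load $f+b$ by an element of $\dot H$.

Let $f_3:=f_2-(f^*-f_1^*)$, so that $\|f_3\|_1\leq2m_2$. Let $\pi_x$ be the uniform probability density on $B_2(x)\setminus\Sigma$, and set
$$\Pi:=\int f_3(x)\pi_x\,dx,\qquad\xi:=f-f^*-\Pi=(f_1-f_1^*)+(f_3-\Pi).$$
Then $\Pi=0$ on $\Sigma$, $\|\Pi\|_1+\|\Pi\|_\infty\leq Cm_2$, and
\begin{equation}\label{far}
\Big|\int\phi\,(f_3-\Pi)dx\Big|\leq2m_2\sup_x\osc_{B_2(x)}\phi.
\end{equation}
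In particular $\xi$ has mean zero, so $Z:=z+K*\xi\in\dot H$. By $i)$ we have $(Z,u)=\int(f+b)u\,dx$. Therefore
\begin{equation}\label{square}
2\int(f+b)u\,dx-\|u\|^2=\|Z\|^2-\|u-Z\|^2.
\end{equation}

\noindent\textbf{Step 2} We estimate $\|Z\|$.

With $p:=z-K*f^*$ we have
$$\|Z\|^2=\|z\|^2+2\int z\xi\,dx+E_K(\xi)=\|z\|^2+E_K(f-\Pi)-E_K(f^*)+2\int p\,\xi\,dx.$$
Since $K^+\in L^1$ and $m_2\leq1$, we have $E_{K^+}(f-\Pi)\leq E_{K^+}(f)+Cm_2$. Next write $f-\Pi=f_0+(f_3-\Pi)$, where $f_0:=f_1+f^*-f_1^*$ is supported in $B_R$. Then $E_{K^-}(f_0)=0$. As $K^-$ is Lipschitz, \eqref{far} gives $|E_{K^-}(f-\Pi)|\leq Cm_2$. Also $E_K(f^*)=E_{K^+}(f^*)$. Thus
$$E_K(f-\Pi)-E_K(f^*)\leq-\delta+Cm_2.$$

By \eqref{far} and $iv)$ we have $\int p\,(f_3-\Pi)dx\leq C_rm_2$. For the remaining part of $\int p\,\xi\,dx$ we split $p=(U-K*f^*)+(z-U)$. By $v)$, the function $C|x|^2-(U-K*f^*)$ is radially nondecreasing on $B_{1/2}$. So the Hardy-Littlewood inequality gives
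$$\int(U-K*f^*)(f_1-f_1^*)dx\leq C\int|x|^2(f_1-f_1^*)dx=CV.$$
By $iii)$ and \eqref{transport},
$$2\int(z-U)(f_1-f_1^*)dx\leq C_r\sqrt{DV}\leq\frac D2+C_rV.$$
We add these bounds to $ii)$, and take $R$ so small that $C_r(m_2+V)\leq\delta/2$. This yields
\begin{equation}\label{normZ}
\|Z\|^2\leq\|U\|^2+C|B_r\setminus\Sigma|-\tfrac12(D+\delta).
\end{equation}

\noindent\textbf{Step 3} We show that, with $C$ independent of $r$,
\begin{equation}\label{L2}
\|u-U\|_2^2\leq C\left(\|u-Z\|^2+D+\delta\right).
\end{equation}

The function $u-U=(u-Z)+(z-U)+K*\xi$ vanishes outside $\Sigma\cup B$, and $|\Sigma\cup B|\leq\frac14|B_2|$. By Lemma \ref{differences} with $\eta=2$, it suffices to bound the difference $\Delta_y^n$ of each of the three terms in $L^2(\Sigma\cup B)$, uniformly for $|y|<2$.

For the first term, Plancherel's theorem gives $\|\Delta_y^n(u-Z)\|_2\leq C\|u-Z\|$.

For the second term, the integral of $|\Delta_y^n(z-U)|^2$ over $B_{2n+2}$ is at most $CD$ by $iii)$. Outside $B_{2n+2}$ we have $\Delta_y^nU=0$, and $|\Delta_y^nz|\leq C$ by $iv)$. So this region contributes at most $C|\Sigma\setminus B_2|\leq CD$.

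For the third term, $\|\nabla\Delta_y^nK\|_2\leq C$ because $n\geq3$. Hence for $\zeta\in L^2$ the function $\phi:=(\Delta_{-y}^nK)*\zeta$ satisfies $\Lip(\phi)\leq C\|\zeta\|_2$. By \eqref{transport} and \eqref{far},
$$\Big|\int\zeta\,\Delta_y^n(K*\xi)dx\Big|=\Big|\int\phi\,\xi\,dx\Big|\leq C(\sqrt V+m_2)\|\zeta\|_2\leq C\sqrt\delta\,\|\zeta\|_2.$$
This proves \eqref{L2}.

\medskip\noindent\textbf{Step 4} We choose $r$.

By \eqref{square}, \eqref{normZ}, \eqref{L2} and $ii)$, the left hand side of \eqref{keyineq} is at most
$$\|U\|^2+C|B_r\setminus\Sigma|-2c\|u-U\|_2^2-c|\Sigma\setminus B|^2,$$
where $c$ and $C$ do not depend on $r$. On $B_r\setminus\Sigma$ we have $u=0$, so $v)$ gives
$$|B_r\setminus\Sigma|\leq C\left(\log\tfrac1r\right)^{-2}\|u-U\|_2^2.$$
Fixing $r$ small enough, we obtain \eqref{keyineq}.
\end{proof}

In the following lemma, the use of a quadratic kernel is taken from \cite{YY}. A stronger form of \eqref{transport}, for the $2$-Wasserstein distance, is also proved there.

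\begin{lem}\label{load}
Let $0<R<\frac14$, and let $\e$ be small depending on $n$ and $R$. For $f$ as in Proposition \ref{key} set $\delta:=E_{K^+}(f^*)-E_{K^+}(f)$. After a translation and possibly a change of sign we can write $f=f_1+f_2$, where $f_1f_2=0$ and $f_1\geq0$ is supported in $B_R$, so that
$$m_2:=\|f_2\|_1\quad\text{and}\quad V:=\int|x|^2(f_1-f_1^*)dx\geq0$$
satisfy $m_2+V\leq CR^2\delta$. Moreover
\begin{equation}\label{transport}
\Big|\int\phi\,(f_1-f_1^*)dx\Big|\leq C\sqrt V\,\Lip(\phi;B_R).
\end{equation}
\end{lem}

\begin{proof}
If $K^+-k$ is nonnegative and radially nonincreasing, Riesz's inequality gives
\begin{equation}\label{riesz}
\delta\geq E_k(f^*)-E_k(f).
\end{equation}
Choose $\e$ so small that $A:=\gamma_n^{-1}\log\frac R{8\e}\geq R^{-2}$, and first take $k=\min\{A,\gamma_n^{-1}\log^+\frac R{4|x|}\}$. Let $q$ be the measure, with respect to $|f(x)f(y)|dxdy$, of the set of pairs with $|x-y|\geq R/4$ or $f(x)f(y)<0$. Then $E_k(f^*)=A$ and $E_k(f)\leq A(1-q)$. Hence $q\leq R^2\delta$.

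By Fubini's theorem, after a possible change of sign, there is a point $y$ such that $f_1:=f^+\chi_{B_{R/4}(y)}$ has mass $m_1\geq1-q$. Thus $m_2=1-m_1\leq R^2\delta$. We move the barycenter of $f_1$ to the origin (any translation will do if $f_1=0$).

Now take $k=\frac1{2\gamma_n}(1-|x|^2/R^2)^+$ in \eqref{riesz}. The supports of $f_1$ and $f_1^*$ have diameter at most $R$, and $f^*\geq f_1^*$. Therefore
$$2\gamma_n\delta\geq R^{-2}\left(E_{|x|^2}(f_1)-E_{|x|^2}(f_1^*)\right)-(1-m_1^2)\geq2R^{-2}m_1V-2m_2.$$
Since also $m_2V\leq m_2R^2$, we get $V\leq CR^2\delta$.

To prove \eqref{transport}, let $S=\{f_1>a\}$ and $S^*=B_\varrho$, and set $V_a:=\int_{S\triangle S^*}\big||x|^2-\varrho^2\big|dx$. Then $V=\int_0^\infty V_a\,da$. The integral of $\varrho^2-|x|^2$ over a subset of $B_\varrho$ of given measure is smallest for an outer annulus. This gives $\varrho^2|S\triangle S^*|^2\leq C|S|V_a$. From $|x|\leq\varrho+\big||x|^2-\varrho^2\big|^{1/2}$ we then obtain
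$$\Big|\int_S\phi\,dx-\int_{S^*}\phi\,dx\Big|\leq\Lip(\phi;B_R)\int_{S\triangle S^*}|x|dx\leq C\Lip(\phi;B_R)\sqrt{|S|V_a}.$$
We integrate in $a$ and apply the Cauchy-Schwarz inequality.
\end{proof}

We turn to the problem on a single ray. Let $d\in\{1,2\}$ have the parity of $n$, and let $J:=\frac{n-d}2$. The functional equation of $\Gamma$ gives
\begin{equation}\label{factor}
\D_n=\D_dP,\qquad P:=\frac{c_n}{c_d}\prod_{j=0}^{J-1}\Big(\partial_t+\frac d2+j\Big).
\end{equation}
Here $\D_2=c_2\partial_t$, and
\begin{equation}\label{marchaud}
\D_1w(t)=\frac{c_1}{2\sqrt\pi}\int_0^\infty\big(w(t)-w(t-y)\big)\frac{e^{-y/2}}{(1-e^{-y})^{3/2}}dy.
\end{equation}
Indeed, an integration by parts turns the symbol of the right hand side into a Beta integral. The point of \eqref{factor} is that $P$ is local, while $\D_d$ obeys a maximum principle.

\begin{lem}\label{oneray}
Let $\rho,\mu,g$ be as in \eqref{defg}. Let $\omega\subset\R$ be a finite union of open intervals which is bounded below and contains a half-line. Then there are $g_\omega\in L^2(\R)$ and a nonnegative measure $\nu_\omega$ on $\R\setminus\omega$, of mass at most $C\|\rho\|_1$, such that
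\begin{gather}
\int g_\omega\D_nw\,dt=\int\mu w\,dt-\int Pw\,d\nu_\omega,\quad w\in\mathcal W,\label{sweep}\\
\|g_\omega\|_2^2+\|g_\omega-g\chi_\omega\|_2^2\leq\int_\omega g^2dt.\label{linear}
\end{gather}
If $\omega=(0,\infty)$, then $g_\omega=g\chi_\omega$.
\end{lem}

\begin{proof}
The inverse of $P$ is the convolution with a kernel $\sigma\geq0$ in $L^1$, namely a multiple of the convolution of the functions $e^{-(d/2+j)t}\chi_{\{t>0\}}$. Comparing Laplace transforms we find $\kappa_n=\kappa_d*\sigma$. So $\tilde\mu(t):=\int\sigma(t'-t)\mu(t')dt'\geq0$ has mass $C\|\rho\|_1$, and
$$\int\tilde\mu\,Pw\,dt=\int\mu w\,dt,\qquad\int\tilde\mu\,(\kappa_d*h)dt=\int gh\,dt$$
for $w\in\mathcal W$ and for $h\in L^2$ vanishing near $-\infty$.

We now regard functions of $t$ as radial functions on $\R^d$. For compactly supported radial $w\in H^{d/2}(\R^d)$, Lemma \ref{polar} in dimension $d$ gives
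$$I(w):=\|(-\Delta)^{\frac d4}w\|_{L^2(\R^d)}^2-2\int\tilde\mu w\,dt=\|\D_dw\|_2^2-2\int g\,\D_dw\,dt.$$
Since $d\leq2$ and $\tilde\mu\geq0$, we have $I(w^+)\leq I(w)$. Let $X$ be the Hilbert space of those $w$ which vanish a.e. outside $\omega$, and let $W$ be the unique minimizer of $I$ on $X$. Then $W\geq0$. We set $g_\omega:=\D_dW$. If $\omega=(0,\infty)$, then $\D_dX=L^2(0,\infty)$ and so $g_\omega=g\chi_\omega$.

In the interior of $\R\setminus\omega$ we have $g_\omega\leq0$. This is clear for $d=2$. For $d=1$ it follows from \eqref{marchaud}, applied to even mollifications of $W$. As $g\geq0$, minimality gives
$$\|g_\omega\|_2^2=\int gg_\omega\,dt\leq\int_\omega gg_\omega\,dt,$$
which is equivalent to \eqref{linear}.

For $0\leq\varphi\in C_c^\infty(\R)$ and $\eta>0$ we have $(W-\eta\varphi)^+\in X$, and hence $I(W-\eta\varphi)\geq I(W)$. Thus
$$\nu_\omega(\varphi):=\int\tilde\mu\varphi\,dt-\int g_\omega\D_d\varphi\,dt$$
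defines a nonnegative measure. It vanishes on $\omega$ by minimality. Finally, $\|\D_d\varphi\|_2\leq C\|\varphi'\|_2$. Let $0\leq\zeta\leq1$ be a cut-off function equal to $1$ near $0$, and let $N\to\infty$. The choice $\varphi=\zeta(t/N)$ shows that $\nu_\omega$ has the same mass as $\tilde\mu$. The choice $\varphi=\zeta(t/N)Pw$ then gives \eqref{sweep}.
\end{proof}

\begin{lem}\label{potential}
Let $0<r<\frac14$, let $\e$ be small depending on $n$ and $r$, and let $f,b,\Sigma,U$ be as in Proposition \ref{key}. Then there are $z\in\dot H$ and $D\geq0$ such that:
\begin{itemize}
\item[i)] $(z,\phi)=\int(f^*+b)\phi\,dx$ for all smooth $\phi$ supported in $\Sigma\cup\overline{B_r}$;
\item[ii)] $\|z\|^2\leq\|U\|^2+C|B_r\setminus\Sigma|-D$, and $|\Sigma\setminus B_2|+|\Sigma\setminus B|^2\leq CD$;
\item[iii)] $\inf_{a\in\R}\|z-U-a\|_{L^2(B_{5n})}\leq C\sqrt D$, and $\Lip(z-U;B_{r/4})\leq C_r\sqrt D$;
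\item[iv)] the oscillation of $z-K*f^*$ on a ball of radius $2n$ is at most $C_r$, and at most $C$ if the ball does not meet $B$;
\item[v)] $|\nabla(U-K*f^*)|\leq C|x|$ on $B_{1/2}$, $U\geq c\log\frac1r$ on $B_r$, and $\|U\|\geq c$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho:=f^*+b$ and $t_r:=-2\log r$. We divide $S^{n-1}$ into finitely many Borel sets $S_i$ of small diameter. For $\theta\in S_i$ let $\omega_\theta$ be the open $\eta$-neighborhood of
$$\{t:\ e^{-t/2}\theta'\in\Sigma\cup\overline{B_r}\ \text{ for some }\theta'\in S_i\}.$$
If $\eta$ and the diameters are small, then $\Sigma':=\{e^{-t/2}\theta:t\in\omega_\theta\}$ satisfies $|\Sigma'|\leq|B|+|B_r\setminus\Sigma|$.

Let $g_\theta,\nu_\theta$ be given by Lemma \ref{oneray} for $\omega_\theta$. By \eqref{rays} there is $z\in\dot H$ with $\|z\|^2\leq\int\|g_\theta\|_2^2d\theta$ and
\begin{equation}\label{defz}
(z,\phi)=\iint g_\theta\D_n\phi\,dt\,d\theta=\int\rho\phi\,dx-\iint P\phi\,d\nu_\theta\,d\theta,\quad\phi\in\T.
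\end{equation}
This gives $i)$. By the equality case of \eqref{rays}, the same construction with $\omega_\theta=(0,\infty)$ for all $\theta$ produces $U$ in place of $z$.

\medskip\noindent\emph{Proof of ii).} The part of $\mu$ coming from $f^*$ has mass $1$ and is supported in $\{t\geq-2\log\e\}$. The part coming from $b$ is $O(\e)$ in $L^1\cap L^\infty$. Also $\kappa_n'\in L^1$ and $\kappa_n'(t)\to0$ as $t\to\infty$. Hence $g\to g_0$ and $g'\to0$ uniformly on $(-\infty,t_r]$ as $\e\to0$. So for small $\e$, on this half-line, we have $\frac12g_0\leq g\leq2g_0$ and $(\log(g^2e^{st}))'\geq\frac s2$. It follows that $Q(t):=g(t)^2-g(0)^2e^{-st}$ has the sign of $t$ there, and
\begin{equation}\label{Q}
|Q(t)|\geq c\min\{|t|,1\}\max\{1,e^{-st}\},\quad t\leq t_r.
\end{equation}
The set $N_\theta:=\omega_\theta\triangle(0,\infty)$ lies in $(-\infty,t_r]$. We define
$$D_\theta:=\int_{N_\theta}|Q|dt+\|g_\theta-g\chi_{\omega_\theta}\|_2^2,\qquad D:=\int D_\theta\,d\theta.$$
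Then \eqref{linear} can be rewritten as
$$\|g_\theta\|_2^2\leq\int_0^\infty g^2dt+g(0)^2\Big(\int_{\omega_\theta}e^{-st}dt-\int_0^\infty e^{-st}dt\Big)-D_\theta.$$
The average of the bracket over $\theta$ is $(|\Sigma'|-|B|)/(s|B|)$, which proves the first claim. By \eqref{Q},
\begin{equation}\label{N}
|N_\theta\cap(-1,1)|^2+\int_{N_\theta\setminus(-1,1)}\max\{1,e^{-st}\}dt\leq CD_\theta.
\end{equation}
Averaging in $\theta$ and using $|\Sigma|<|B|$, we get the second claim.

\medskip\noindent\emph{Proof of iii).} By \eqref{N}, the function $g_\theta-g\chi_{\{t>0\}}$ has norm at most $C\sqrt{D_\theta}$ in $L^1+L^2$, and therefore in $H^{-1}(\R)$. The derivative $\partial_t=-\frac12x\cdot\nabla$ commutes with $\D_n$. So \eqref{rays} yields
\begin{equation}\label{weak}
|(z-U,\phi)|\leq C\sqrt D\left(\|\phi\|+\|x\cdot\nabla\phi\|\right),\quad\phi\in\T.
\end{equation}
Take $\phi=K*\xi$, where $\xi\in C_c^\infty(B_{5n})$ has mean zero. Then $x\cdot\nabla\phi=\sum_i\partial_iK*(x_i\xi)$, and Plancherel's theorem bounds both norms in \eqref{weak} by $C\|\xi\|_2$. This proves the first claim.

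Next let $\zeta\in C_c^\infty(B_{r/4})$, and let $\psi$ be smooth, with $\psi=0$ on $B_{r/2}$ and $\psi=1$ outside $B_{3r/4}$. By $i)$, the function $z-U$ is orthogonal to $C_c^\infty(B_r)$. Hence
$$\Big|\int(z-U)\partial_i\zeta\,dx\Big|=\big|\big(z-U,\psi\,(\partial_iK*\zeta)\big)\big|\leq C_r\sqrt D\,\|\zeta\|_1,$$
which is the second claim.

\medskip\noindent\emph{Proof of iv).} For $x\neq0$ we set
$$\Theta(x):=\iint P\big[K(x-y)-K(y)\big]d\nu_\theta(t)\,d\theta,\qquad y=e^{-t/2}\theta,$$
where $P$ acts in $t$. With $\vartheta:=|\theta-\frac x{|x|}|$ we have
$$\frac\vartheta2\max\{|x|,|y|\}\leq|x-y|\leq2\max\{|x|,|y|\}.$$
Thus the bracket equals $-\gamma_n^{-1}\log^+\frac{|x|}{|y|}+O(\vartheta^{-1})$, and its $t$-derivatives of orders $1,\dots,J$ are $O(\vartheta^{-J})$. Since $1\leq J<n-1$, the function $\vartheta^{-J}$ is integrable on the sphere. The masses of the $\nu_\theta$ are bounded by $C$. So $\Theta$ differs by at most $C$ from a fixed multiple of
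$$\iint\log^+\frac{|x|}{|y|}d\nu_\theta\,d\theta.$$
The gradient of this function is at most $C/\max\{|x|,r\}$, because $|y|\geq r$ on the support of $\nu_\theta$.

Now take $\phi=K*\xi$ in \eqref{defz}, with $\xi\in C_c^\infty$ of mean zero. By Fubini's theorem, $z=K*\rho-\Theta$ up to a constant. As $|\nabla K*b|\leq C$, we obtain $iv)$.

\medskip\noindent\emph{Proof of v).} In the same way $U=K*\rho-\Theta_B$ up to a constant, where $\Theta_B$ is radial and involves only points with $|y|\geq1$. Thus $|\nabla^2\Theta_B|\leq C$ on $B_{1/2}$. Also $|\nabla^2K*b|\leq C$, since $n\geq3$. Both functions are radial, so the first claim follows. The other two follow from \eqref{defg} and the bound $g\geq\frac12g_0$ on $(0,t_r)$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm-sym}}
The norm $\|\cdot\|$ is invariant under dilations, so we can assume that $|\Omega|=|B|$ and $\|u\|=1$. We look for $v$ in $\mathcal V$. Rearrangement is continuous in $L^2$ and $\mathcal V$ is weakly compact. By Lemma \ref{approx}, it is therefore enough to prove \eqref{major} when $u\in C_c^\infty$ and its support has measure less than $|B|$.

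Let $\varrho_1<\dots<\varrho_N\leq\e$. Choose nested bounded sets $S_i$ with $|S_i|=|B_{\varrho_i}|$ and $\int_{S_i}|u|dx=\int_{B_{\varrho_i}}u^*dx$. For $p_i\geq0$ let $f:=\sgn(u)\sum p_i\chi_{S_i}$, where $\sgn0:=1$, and normalize so that $\|f\|_1=1$. We apply Proposition \ref{key} with $b=0$ to all multiples of $u$. This gives $\int fu\,dx\leq\|U\|$, where $U=Gf^*$. Since $U/\|U\|\in\mathcal V$, we obtain
$$\sum_ip_i\int_{B_{\varrho_i}}u^*dx\leq\max_{v\in\mathcal V}\sum_ip_i\int_{B_{\varrho_i}}v\,dx\quad\text{for all }p_i\geq0.$$
As $\mathcal V$ is convex, the separation theorem in $\R^N$ gives one $v\in\mathcal V$ which satisfies \eqref{major} for $\varrho_1,\dots,\varrho_N$. By weak compactness some $v\in\mathcal V$ satisfies it for all $\varrho\leq\e$.

By the Poincar\'e inequality we can fix $T=T(n)$ such that
\begin{equation}\label{T}
|\{|u|>T\}|\leq|B_\e|\quad\text{whenever }\|u\|\leq1\text{ and }|\{u\neq0\}|\leq|B|.
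\end{equation}
For $a\geq T$ we use \eqref{major} with $B_\varrho=\{u^*>a\}$, and get $\int(|u|-a)^+dx\leq\int(v-a)^+dx$. Every admissible $F$ is a superposition of the functions $(\cdot-a)^+$ with $a\geq T$.
\hfill$\square$

\section{Proof of Theorems \ref{thm-adams}, \ref{thm-F}}

We begin with Theorem \ref{thm-F}, whose proof gives an estimate needed for Theorem \ref{thm-adams}.

\medskip
\noindent\emph{Proof of Theorem \ref{thm-F}}
We assume that $|\Omega|=|B|$ and take $T$ from \eqref{T}. We write $M=M(F)$ and $\eta:=\max_{[0,T]}F''<M/L$. By Lemma \ref{approx} and Fatou's lemma, it is enough to consider $u\in C_c^\infty$ with $\|u\|\leq1$, supported in a compact set $\Sigma$ with $|\Sigma|<|B|$. Since $\dist(u,\mathcal R)\leq\|u\|_2\leq C$, we can also assume that
\begin{equation}\label{half}
\int F(|u|)dx>\tfrac12M|B|.
\end{equation}
Then $\int F'(|u|)dx\geq cM$ by Lemma \ref{bmo}.

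Split $F=F_1+F_2$, where $F_1(0)=0$ and $F_1'=\min\{F',F'(T)\}\leq\eta T$. Both parts are convex, and $F_2=0$ on $[0,T]$. If $L$ is large, then
\begin{equation}\label{mass}
m:=\int F_2'(|u|)dx\geq\frac12\int F'(|u|)dx\geq cM.
\end{equation}
By \eqref{T}, Proposition \ref{key} applies to $f:=m^{-1}F_2'(|u|)\sgn u$. We translate $u$ and $\Sigma$, and change the sign of $u$, together with $f$.

Let $v$ maximize the weakly continuous functional
$$m\int f^*v\,dx+\int F_1(|v|)dx$$
among radial $v\in H(B)$ with $\|v\|\leq1$. Replacing $v=\kappa_n*h$ by $\kappa_n*|h|$, we can take $v\in\mathcal V$. The functional is convex, so $v$ also maximizes its linearization at $v$. This means that
$$v=\frac U\Lambda,\qquad U:=G(f^*+b),\quad b:=\frac{F_1'(v)}m,\quad\Lambda:=\|U\|=\int(f^*+b)v\,dx.$$
For large $L$ we have $0\leq b\leq\e\chi_B$, and hence $\Lambda\geq c$.

We have $F_2'(u^*)=mf^*$ and $\int f^*u^*dx=\int fu\,dx$. So the convexity of $F_2$ gives
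$$\int F_2(|u|)dx-\int F_2(v)dx\leq m\int(fu-f^*v)dx.$$
The derivative of $a\mapsto F_1(|a|)$ is $\eta$-Lipschitz on $\R$, and therefore
$$\int F_1(|u|)dx-\int F_1(v)dx\leq m\int b(u-v)dx+\frac\eta2\|u-v\|_2^2.$$
Finally, \eqref{keyineq} applied to $\Lambda u$ reads
$$\int(f+b)u\,dx-\Lambda\leq-\frac{c\Lambda}2\|u-v\|_2^2-\frac c{2\Lambda}|\Sigma\setminus B|^2.$$
For large $L$ we have $\eta\leq\frac12cm\Lambda$. Combining the last three inequalities, we get
\begin{equation}\label{master}
\int F(|u|)dx\leq M|B|-c\,m\Lambda\|u-v\|_2^2-c\,\frac m\Lambda|\Sigma\setminus B|^2.
\end{equation}
Since $m\Lambda\geq cM$ and $v\in\mathcal R$, this proves the inequality in the theorem.

Suppose now that $u\in H(\Omega)$ satisfies $\int F(|u|)dx=M|\Omega|$. Then $u\neq0$ and $\dist(u,\mathcal R)=0$. If $\pm v_i(\cdot-x_i)\in\mathcal R$ converge to $u$, then $v_i\to u^*$ and the $x_i$ stay bounded. Hence $u\in\mathcal R$. So, up to null sets, $\{u\neq0\}$ is a ball $B'\subset\Omega$. By scaling, $\int F(|u|)dx\leq M|B'|$, and thus $|B'|=|\Omega|$.
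\hfill$\square$
\medskip

To check \eqref{hyp} we use the Moser type functions $v_N:=N^{-\frac12}\kappa_n*\chi_{(0,N)}\in\mathcal V$. Since $\int_0^N\kappa_n\,dt\geq g_0(N-C)$ and $\alpha_0g_0^2=s$, for large $N$ we have
\begin{equation}\label{moser}
\alpha_0v_N^2\geq sN-C\quad\text{on the ball }\{t>N\},\text{ whose measure is }e^{-sN}|B|.
\end{equation}

\noindent\emph{Proof of Theorem \ref{thm-adams}}
By \eqref{moser} and Theorem A we have $c\leq M(F)\leq C$, uniformly in $k$. On the other hand $\max_{[0,T]}F''\to0$ as $k\to\infty$. So \eqref{hyp} holds for large $k$.

We keep the notation of the previous proof. Since $\A(\Omega)\leq1$, we can again assume \eqref{half}. By Lemma \ref{approx}, the sets $\Sigma$ can be taken to converge to $\Omega$ in measure. In view of \eqref{master}, it remains to prove that $\Lambda\leq Cm$.

Regard $u^*$ as a function of $t$. For a large $t_0=t_0(n)\geq-2\log\e$ let
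$$S:=\{t>t_0:\ \alpha_0u^*(t)^2>0.99\,st\}.$$
Let $\kappa_n*h\in\mathcal V$ satisfy \eqref{major}. For $t'\geq t$ we have $(\kappa_n*h)(t')\leq g_0(\int_0^th+\sqrt{t'-t})$. Hence, for $t\geq t_0$,
$$u^*(t)\leq\int_t^\infty(\kappa_n*h)(t')\,se^{-s(t'-t)}dt'\leq g_0\Big(\int_0^th+1\Big).$$
If $t\in S$, it follows that $\int_0^th\geq0.99\sqrt t$, and so $\int_t^\infty h^2\leq0.02$. For $t<t'$ in $S$ we then get
$$0.99\sqrt{t'}\leq\sqrt t+\sqrt{0.02\,t'},$$
which implies $t'\leq2t$. Thus $S\subset[N,2N]$ for some $N\geq t_0$.

On $S^c:=(0,\infty)\setminus S$ we have $\alpha_0(u^*)^2\leq0.99\,st+C$. Consequently, uniformly in $u$,
$$\int_{S^c}tF'(u^*)e^{-st}dt\leq C,\qquad\int_{S^c}F(u^*)e^{-st}dt\to0\quad\text{as }k\to\infty.$$
For large $k$, \eqref{half} now gives $\int_SF(u^*)e^{-st}dt\geq c$. We also have $F'(a)\geq2\alpha_0aF(a)$, and $u^*\geq c\sqrt N$ on $S$. So \eqref{mass} yields $m\geq c\sqrt N$.

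Finally let $\mu,g$ correspond to $\rho=f^*+b$ in \eqref{defg}. Then $g(t)\leq g_0\int_t^\infty\mu\leq C$, and therefore
$$\Lambda^2=\int_0^\infty g^2dt\leq C\int_0^\infty t\mu\,dt\leq C\Big(N+\frac1m+\e\Big)\leq CN.$$
Hence $\Lambda\leq Cm$.
\hfill$\square$
\medskip

\noindent\emph{Proof of Corollary \ref{cor}}
For $F(a)=a^q$, \eqref{moser} with $N=q$ gives $M(F)\geq(cq)^{q/2}$, while $F''\leq q^2T^{q-2}$ on $[0,T]$. For $F(a)=a^\beta e^{\alpha a^2}$, \eqref{moser} shows that $M(F)\to\infty$ as $\alpha\uparrow\alpha_0$, while $F''$ stays bounded on $[0,T]$. So \eqref{hyp} holds in both cases. In both cases the supremum over the unit ball of $H(\Omega)$ is attained, by Theorem A and the compact embedding. Thus $i)$ and $ii)$ follow from Theorem \ref{thm-F}.

For $iii)$, let $M_k$ be the constant $M(F)$ of Theorem \ref{thm-adams}. Along a weakly null sequence the integrals of $u_i^{2j}$, $1\leq j<k$, tend to zero. Hence
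$$\mathcal C(\Omega)\leq M_k-c\,\A(\Omega)^2\quad\text{for all }k\geq k_0,$$
and it suffices to show that $\lim_kM_k\leq\mathcal C(B)$.

Choose $v_k\in H(B)$ with $\|v_k\|\leq1$ and $|B|^{-1}\int_B\Phi_k(\alpha_0v_k^2)dx\geq M_k-\frac1k$. We claim that $v_k\rightharpoonup0$. Otherwise a subsequence has a nonzero weak limit. Approximating this limit, we find $w\in C_c^\infty(B)$ with $\limsup\|v_k-w\|<1$. By Theorem A there is then $p>1$ such that, for large $k$ in the subsequence,
$$\int_B\Phi_k(\alpha_0v_k^2)dx\leq p^{-k}\int_Be^{p\alpha_0v_k^2}dx\to0.$$
This contradicts $M_k\geq c$. So the claim holds, and $\lim_kM_k\leq\mathcal C(B)$.
\hfill$\square$

\appendix
\section{Appendix}

The first lemma rests on the known diagonalization of the fractional Laplacian by the Mellin transform, see \cite{Yafaev}. For $n=4$, \eqref{rays} is the known comparison between the Laplacian and its radial part, see \cite{BMO}.

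\begin{lem}[The norm in polar coordinates]\label{polar}
Let $n\geq1$. Then \eqref{rays} holds, with equality for radial $\phi$. The map $h\mapsto\kappa_n*h$ is an isometry from $L^2(0,\infty)$ onto the radial functions of $H(B)$, and its inverse extends $\D_n$.
\end{lem}

\begin{proof}
Let $\phi\in C_c^\infty(\R^n\setminus\{0\})$. Let $\hat\phi_\ell(\tau,\theta)$ be the unitary Fourier transform in $t$ of its component in spherical harmonics of degree $\ell$. The diagonalization reads
$$\|\phi\|^2=c_n^2\sum_\ell\iint m_\ell(\tau)|\hat\phi_\ell|^2d\tau\,d\theta,\qquad m_\ell(\tau):=\left|\frac{\Gamma(\frac{n+\ell}2+i\tau)}{\Gamma(\frac\ell2+i\tau)}\right|^2.$$
The left hand side of \eqref{rays} is the same sum with $m_0$ in place of $m_\ell$. So we need $m_\ell\geq m_0$. For even $n$ this is clear, since $m_\ell=\prod_{j=0}^{n/2-1}((\frac\ell2+j)^2+\tau^2)$. For $n=2J+1$, the functional equation of $\Gamma$ gives $m_{\ell+2}\geq m_\ell$, and
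$$m_0=\tau\tanh(\pi\tau)\prod_{j=1}^J\big((j-\tfrac12)^2+\tau^2\big)\leq\tau\coth(\pi\tau)\prod_{j=1}^J(j^2+\tau^2)=m_1.$$

For $\phi\in\T$ we use the approximations $\zeta(t/N)\phi$, with $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$. All their derivatives of positive order converge in $L^2(\R\times S^{n-1})$. Since $m_\ell\leq C(\ell^2+\tau^2)(1+\ell^2+\tau^2)^n$, we can pass to the limit on both sides.

The Laplace transform of $\kappa_n$ is $\Gamma(\lambda)/(c_n\Gamma(\frac n2+\lambda))$. For $h\in C_c^\infty(0,\infty)$, the function $\kappa_n*h$ is analytic in $e^{-t}=|x|^2$ near the origin. So it belongs to $C_c^\infty(B)$, and $\D_n(\kappa_n*h)=h$. Conversely, let $\phi\in C_c^\infty(B)$ be radial. Then $\D_n\phi$ vanishes for $t<0$ by \eqref{factor} and \eqref{marchaud}, and $\phi=\kappa_n*\D_n\phi$. We conclude by density.
\end{proof}

In the remaining lemmas $n\geq3$. We write $\Delta_yw:=w(\cdot+y)-w$.

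\begin{lem}[Finite differences]\label{differences}
Let $w=0$ outside a measurable set $S$, and suppose that $|S\cap B_{n\eta}(x)|\leq\frac14|B_\eta|$. Then
$$|w(x)|^2\leq\frac2{|B_\eta|}\int_{B_\eta}|\Delta_y^nw(x)|^2dy.$$
\end{lem}

\begin{proof}
The set of $y\in B_\eta$ with $x+jy\in S$ for some $1\leq j\leq n$ has measure at most $\frac14|B_\eta|\sum_jj^{-n}\leq\frac12|B_\eta|$. For every other $y\in B_\eta$ we have $|\Delta_y^nw(x)|=|w(x)|$.
\end{proof}

\begin{lem}[Approximation]\label{approx}
For $u\in H(\Omega)$ there are compact sets $\Sigma_i$ and functions $u_i\in C_c^\infty(\R^n)$ supported in $\Sigma_i$, such that
$$|\Sigma_i|<|\Omega|,\quad|\Sigma_i\triangle\Omega|\to0,\quad\|u_i\|=\|u\|,\quad\|u_i-u\|+\|u_i-u\|_2\to0.$$
\end{lem}

\begin{proof}
Let $\varphi,\psi\in C_c^\infty$ be nonnegative with integral $1$, with $\varphi$ supported in $B$ and $\psi>0$ on $\overline{B_{n+1}}$. Let $\varphi_\eta,\psi_\eta$ be the corresponding mollifiers. For a small $a=a(n)>0$, let $\zeta$ be smooth, with $\zeta=0$ on $[0,a]$ and $\zeta=1$ on $[2a,\infty)$. We set
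$$\zeta_\eta:=\zeta(\chi_\Omega*\psi_\eta),\qquad u_\eta:=\zeta_\eta\,(u*\varphi_\eta),\qquad\Sigma_\eta:=\{\chi_\Omega*\psi_\eta\geq a\}.$$
The set $\Sigma_\eta$ is compact and contains the support of $u_\eta$. Since $\chi_\Omega*\psi_\eta\to\chi_\Omega$ in $L^1$, we have $|\Sigma_\eta\triangle\Omega|\to0$ as $\eta\to0$.

Let $N_\eta$ be the $\eta$-neighborhood of $\{\zeta_\eta\neq1\}$. If $a$ is small, Lemma \ref{differences} applies with $S=\Omega$ at every point of $N_\eta$. By Plancherel's theorem and dominated convergence,
$$\|u\chi_{N_\eta}\|_2\leq2\sup_{|y|<\eta}\|\Delta_y^nu\|_2=o(\eta^{\frac n2}).$$
The error $e_\eta:=u*\varphi_\eta-u_\eta$ equals $(1-\zeta_\eta)\big((u\chi_{N_\eta})*\varphi_\eta\big)$. Hence $\|e_\eta\|_2+\eta^n\|\nabla^ne_\eta\|_2=o(\eta^{\frac n2})$, and
$$\|e_\eta\|^2\leq\|e_\eta\|_2\|\nabla^ne_\eta\|_2\to0.$$
Thus $u_\eta\to u$ in both norms. It remains to dilate and to multiply by factors tending to $1$.
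\end{proof}

The last lemma is a form of the weak-$L^\infty$ estimate for $BMO$ functions of Bennett, DeVore and Sharpley \cite{BDS}.

\begin{lem}[Comparison of $F$ and $F'$]\label{bmo}
Let $F\in C^2([0,\infty))$ be convex with $F(0)=F'(0)=0$. Then
$$\int F(|u|)dx\leq C\|u\|\int F'(|u|)dx,\quad u\in C_c^\infty(\R^n).$$
\end{lem}

\begin{proof}
For $a>0$, the Calder\'on-Zygmund decomposition covers $S:=\{|u|>a\}$ by disjoint cubes $Q$ with $2^{-n-1}|Q|<|S\cap Q|\leq\frac12|Q|$. Since $\dot H\subset BMO$,
$$\int_Q(|u|-a)^+dx\leq\frac2{|Q|}\int_Q\int_Q|u(x)-u(y)|dxdy\leq C\|u\||Q|.$$
Summing over $Q$ gives $\int(|u|-a)^+dx\leq C\|u\||S|$. We multiply by $F''(a)$ and integrate in $a$.
\end{proof}

\end{document}
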